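# Colorings with boundedly many mind changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We partition graphs induced by $n$ functions into $\kappa$ pieces, so that each vertex sends only a small proportion of its arrows into its own piece. For partitions whose rank in the difference hierarchy is bounded independently of $n$, we determine the best proportion up to a constant factor: it is of order $\kappa^{-2/3}$. This solves a degree-free form of a problem of Kechris, Solecki and Todorčević for this class of partitions. The lower bound rests on an inequality for three colored trees. We also disprove a conjecture of Bukh and Zhou on random permutations.

## 1 Introduction

The article [dR-L-Z] studies graphs on zero-dimensional metrizable compact (**0DMC**) spaces with no continuous coloring, especially those induced by one function. Here we allow several functions, and colorings one step more complicated than the continuous ones.

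A **system** on a set $X$ is a sequence $f=(f_i)_{i<n}$, $n\geq1$, of partial maps from $X$ to $X$. An index $i$ is an **arrow** at $x$ if $f_i(x)$ is defined and differs from $x$. The induced graph $G_f$ then joins $x$ to $f_i(x)$. A $\kappa$-**partition** is any map $c:X\to\kappa$, and its **defect** is
$$\max_{x\in X}\ \frac1n\,\big|\{i\mid i\text{ is an arrow at }x\text{ and }c(f_i(x))=c(x)\}\big|.$$
Thus $c$ is a coloring of $G_f$ exactly when its defect is less than $1/n$. The system is **Borel** if $X$ is standard Borel and the $f_i$ are Borel with Borel domains. It is **continuous** if $X$ is 0DMC and the $f_i$ are continuous with open domains.

• Let $u(n)$ be the largest finite Borel chromatic number of a graph induced by $n$ Borel functions. The problem of determining $u(n)$ goes back to [K-S-T] (see Problem 5.8 in [K-M]). The expected bound $2n+1$ holds for bounded-to-one functions [C] and for measurable colorings [PG]. In general, Palamourdas [P] proved that $u(n)\leq\binom{n+2}{2}$. Wang [W] recently obtained a subquadratic bound, and asks whether $u(n)=o(n^{3/2})$.

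The degree-free form of the problem asks for the least defect that $\kappa$ pieces can guarantee for all $n$ simultaneously. For finite digraphs, a defect of order $1/\kappa$ is possible ([A-B-G], [G-K-P]). The standard local algorithm, which starts from a finite coloring, gives a defect of order $\kappa^{-1/2}$ (see [F-K]).

• A partition $c$ of a topological space is $L$-**constructible** if $c=g\circ h$, where $h:X\to L$ is lower semicontinuous and $g:L\to\kappa$. On a 0DMC space, such a $c$ is the limit of a sequence of continuous guesses changing fewer than $L$ times at each point. A finite partition is $L$-constructible for some $L$ exactly when its pieces are finite Boolean combinations of open sets. Indeed, for open sets $U_0,\dots,U_{r-1}$, one can take $h:=\sum_{i<r}2^i\mathbf 1_{U_i}$.

**Theorem 1.1** *Let $q$ be an odd prime, and $k\geq1$.*

*(a) Any Borel system whose graph has a Borel $k$-coloring has a Borel $q^3$-partition with defect at most $6/q^2$.*

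*(b) If the system and the $k$-coloring are continuous, then this partition can be chosen $L$-constructible, with $L=kq^{2k+2}$.*

Taking $q>\sqrt{6n}$ gives $u(n)=O(n^{3/2})$. We claim no priority for this consequence, in view of [W], whose proof we have not compared with ours. Our main result is that the exponent in Theorem 1.1 (b) is optimal.

**Theorem 1.2** *Let $\kappa,k\geq2$ and $\theta>0$ satisfy $\theta^3<\kappa^{-2}-3/k$. For each $L$ and each large enough $n$, there is a continuous system of $n$ maps on the Cantor space such that*

*(a) its graph has a continuous $k$-coloring,*

*(b) each of its $L$-constructible $\kappa$-partitions has defect greater than $\theta$.*

Let $\delta(\kappa)$ be the infimum of the $\theta$ with the following property: for each $k$ there is $L$ such that any continuous system with a continuous $k$-coloring has an $L$-constructible $\kappa$-partition with defect at most $\theta$. The two theorems and the prime number theorem give the following.

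**Corollary 1.3** $\ \kappa^{-2/3}\leq\delta(\kappa)\leq(6+o(1))\,\kappa^{-2/3}$.

So $\Theta(m^{3/2})$ pieces are necessary and sufficient for defect $1/m$. In particular, a method giving $o(m^{3/2})$ pieces cannot work in all degrees with a number of mind changes independent of the degree.

These results do not answer Wang's question. In Theorem 1.2, $n$ is large compared with $L$, and Borel partitions of infinite rank are not covered. We therefore obtain no new lower bound for $u(n)$.

• A **colored tree** is a finite rooted tree $T$, ordered with the root least, together with a map from $T$ to a set of colors. A **matching** from $S$ to $T$ is a color-preserving partial map $\varphi$ such that $\varphi(s)\leq\varphi(s')$ whenever $s\leq s'$ are in its domain. It need not be injective. If $\mu$ is a nonnegative weight on $S$, then we set
$$m(\mu,T):=\max_\varphi\ \mu(\mathrm{Domain}(\varphi)),$$
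and $\mu[a]$ denotes the total weight of the nodes of color $a$. Theorem 1.2 comes from the following inequality.

**Theorem 1.4** *Let $T_0,T_1,T_2$ be colored trees, with nonnegative weights $\mu_0,\mu_1,\mu_2$. Then*
$$\sum_a\mu_0[a]\,\mu_1[a]\,\mu_2[a]\ \leq\ m(\mu_0,T_1)\,m(\mu_1,T_2)\,m(\mu_2,T_0).$$

For chains in which each color occurs once, this contains the lemma of Beame and Huynh-Ngoc [Be-H]: among three permutations of $N$ letters, two have a common subsequence of length at least $N^{1/3}$. Our proof extends their Erdős–Szekeres type labelling to branching, repeated colors and weights.

• Bukh and Zhou [Bu-Z] conjectured that, for any distribution on the permutations of $N$ letters, the longest common subsequence of two independent samples has expected length at least $\sqrt N$. Houdré and Xu [H-X] proved the lower bound $N^{1/3}$. The construction behind Theorem 1.1 shows that their exponent is the correct one.

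**Theorem 1.5** *For each $N$, there is a distribution on the permutations of $N$ letters for which the longest common subsequence of two independent samples has expected length $O(N^{1/3})$.*

## 2 Words with small matchings

We view a word as a colored chain, so that matchings between words are defined. We combine two known constructions: the orderings of quadratic polynomials in [Bu-Z], and the words oscillating at different frequencies in [Bu-M] and [Bu-G-H].

**Notation.** Let $q$ be an odd prime, and $A$ be the set of the $q^3$ polynomials of degree at most two over $\mathbb F_q$. We identify $\mathbb F_q$ with $\{0,\dots,q-1\}$ when comparing its elements. For $(\tau,w)\in\mathbb F_q^2$, a $(\tau,w)$-**block** is a word listing the $q^2$ polynomials with $p(\tau)=w$, each once, in such a way that $p'(\tau)$ is non-decreasing.

**Lemma 2.1** *If $(\tau,w)\neq(\tau',w')$, then a $(\tau,w)$-block and a $(\tau',w')$-block have no common subsequence of length three.*

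**Proof.** If $\tau=\tau'$, then the blocks have no common letter. Otherwise, any common letter $p$ satisfies
$$p'(\tau)+p'(\tau')=2\,\frac{w'-w}{\tau'-\tau}\quad\text{in }\mathbb F_q.$$
Two common letters differ by a multiple of $(t-\tau)(t-\tau')$, so a common letter is determined by $p'(\tau)$, and also by $p'(\tau')$. Along a common subsequence, these two integers therefore increase strictly. Their sum lies in $[0,2q-2]$ and has a fixed residue modulo $q$, so it takes at most two values. $\square$

**Lemma 2.2** *For each $k\geq1$, there are words $w_0,\dots,w_{k-1}$ on $A$, of length $\ell:=q^{2k+2}$, such that any matching from $w_j$ to $w_l$, $j\neq l$, has a domain of size at most $6\ell/q^2$.*

**Proof.** We set $d:=q^2$ and $N:=d^k$, and choose blocks $B_0,\dots,B_{d-1}$, one for each pair $(\tau,w)$. Let $o_j$ be the word of length $N$ defined by
$$o_j(r):=\lfloor r/d^j\rfloor\bmod d.$$
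It consists of constant runs of length $d^j$. We obtain $w_j$ by replacing each letter $b$ of $o_j$ with $B_b$. Its length is $dN=\ell$.

Let $\varphi$ be a matching from $w_j$ to $w_l$. We must show that its domain has size at most $6N$. A **cell** is a pair $(I,J)$ such that $\varphi$ sends some position of the $I$-th block of $w_j$ into the $J$-th block of $w_l$. The cells form a chain in the product order, so there are fewer than $2N$ of them. As a block has no repeated letter, the positions counted in one cell give a common subsequence of two blocks. By Lemma 2.1, a cell with $o_j(I)\neq o_l(J)$ carries at most two positions.

We group the remaining cells into **boxes**, according to the run of $o_j$ containing $I$ and the run of $o_l$ containing $J$. The boxes also form a chain. Let $\rho:=d^{\min(j,l)}$ be the length of the short runs. The long runs have length at least $d\rho$.

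**Claim 1.** *A box made of $b$ cells carries at most $d\rho+b$ positions.*

Indeed, this is clear if the short runs are those of $o_j$. Otherwise the positions in the box have at most $d\rho$ distinct images. A position with the same image as the preceding one carries the same letter, so it lies in a new block and starts a new cell. $\diamond$

**Claim 2.** *There are at most $2N/(d\rho)$ boxes.*

Indeed, suppose that a long run occurs in $e\geq1$ boxes. The corresponding short runs have the same letter, so their indices span an interval of length at least $(e-1)d$. As the boxes form a chain, the intervals associated with different long runs have disjoint interiors. There are $N/\rho$ short runs, so the sum of the numbers $e-1$ is at most $N/(d\rho)$. Finally, there are at most $N/(d\rho)$ long runs. $\diamond$

By the claims, the size of the domain is at most $2N$ plus twice the number of cells, which is at most $6N$. $\square$

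**Proof of Theorem 1.1.** Let $\lambda:X\to k$ be the given coloring, $\theta:=6/q^2$, and $w_0,\dots,w_{k-1}$ be given by Lemma 2.2. The set of points at which $i$ is an arrow is
$$A_i:=\{x\in\mathrm{Domain}(f_i)\mid\lambda(f_i(x))\neq\lambda(x)\}.$$
In case (a), we set $A_{i,t}:=A_i$ for each $t\in\omega$. In case (b), $A_i$ is open, and we write it as an increasing union of clopen sets $A_{i,t}$.

We define maps $h_t:X\to\ell$ inductively, starting with $h_0:=0$. Given $h_t$, we set $c_t(x):=w_{\lambda(x)}(h_t(x))$ and
$$H_t(x):=\{i<n\mid x\in A_{i,t}\text{ and }c_t(f_i(x))=c_t(x)\}.$$
We put $h_{t+1}(x):=h_t(x)+1$ if $|H_t(x)|>\theta n$, and $h_{t+1}(x):=h_t(x)$ otherwise.

Let us check that the value $\ell$ is never reached. Otherwise, consider the first stage at which this happens, and a point $x$ for which it does. There are $t_0<\dots<t_{\ell-1}$ with $h_{t_r}(x)=r$ and $|H_{t_r}(x)|>\theta n$. For each arrow $i$ at $x$, the map
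$$r\mapsto h_{t_r}(f_i(x)),\qquad\text{defined when }i\in H_{t_r}(x),$$
is a matching from $w_{\lambda(x)}$ to $w_{\lambda(f_i(x))}$. Lemma 2.2 then gives $\sum_{r<\ell}|H_{t_r}(x)|\leq n\theta\ell$, a contradiction.

Thus $h:=\lim_th_t$ and $c:=\lim_tc_t$ exist, and they are Borel. Fix $x$. For $t$ large, $h_t$ has reached its limit at $x$ and at each $f_i(x)$, and $x\in A_{i,t}$ for each arrow $i$ at $x$. As $h_{t+1}(x)=h_t(x)$, at most $\theta n$ arrows at $x$ satisfy $c(f_i(x))=c(x)$. This proves (a).

In case (b), each $h_t$ is continuous, so $h$ is lower semicontinuous. The map $x\mapsto\lambda(x)\ell+h(x)$ is lower semicontinuous, takes values in $k\ell$, and determines $c$. $\square$

**Proof of Theorem 1.5.** Assume first that the set of letters is $A$. We choose independently a uniform $\tau\in\mathbb F_q$ and two uniform orderings $\sigma,\pi$ of $\mathbb F_q$. We sort the polynomials by $p(\tau)$ in the order $\sigma$, then by $p'(\tau)$ in the natural order, then by $p''$ in the order $\pi$. The resulting permutation is a concatenation of $q$ blocks.

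Let $(\tau',\sigma',\pi')$ give an independent sample, and write $\mathrm{lcs}$ for the length of a longest common subsequence.

If $\tau\neq\tau'$, then a common subsequence meets at most $2q-1$ pairs of blocks. By Lemma 2.1, its length is less than $4q$.

If $\tau=\tau'$, then a common subsequence uses at most $\mathrm{lcs}(\sigma,\sigma')$ values of $p(\tau)$. For each of them it uses at most $q$ values of $p'(\tau)$, and for each of these at most $\mathrm{lcs}(\pi,\pi')$ values of $p''$. The probability that $\mathrm{lcs}(\sigma,\sigma')\geq r$ is at most $\binom qr/r!\leq(e^2q/r^2)^r$. So this length has expectation $O(\sqrt q)$, and the same holds for $\pi,\pi'$.

As $\tau=\tau'$ has probability $1/q$, independence bounds the total expectation by
$$4q+\frac1q\cdot O(\sqrt q)\cdot q\cdot O(\sqrt q)=O(q).$$
For a general $N$, we choose an odd prime $q=O(N^{1/3})$ with $q^3\geq N$, and restrict the permutations to $N$ fixed letters. $\square$

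## 3 Three trees

The next lemma replaces the labelling of letters by lengths of subsequences, which is used for permutations, with a labelling of pairs of nodes by sets.

**Lemma 3.1** *Let $S,T$ be colored trees, and $\mu:S\to\omega$. We can find a set $U$ of size $m(\mu,T)$ and, for each pair $(s,t)\in S\times T$ of nodes of the same color, a set $I(s,t)\subseteq U$ of size $\mu(s)$, with the following property. If $s\neq s'$ and $I(s,t)$ meets $I(s',t')$, then*

*(a) $s$ and $s'$ are comparable,*

*(b) $s<s'$ implies $t\not\leq t'$.*

**Proof.** Let $v(s,t)$ be the largest weight of the domain of a matching from $\{s'\mid s'\geq s\}$ to $\{t'\mid t'\geq t\}$. Let $w(s,t)$ be the sum of the numbers $v(s',t)$ over the children $s'$ of $s$. Note that $v(s,t)$ is non-increasing in $t$. Matchings defined on the subtrees of distinct children can be joined, so
$$v(s,t)\geq w(s,t),\qquad\text{and}\qquad v(s,t)\geq w(s,t)+\mu(s)\ \text{ if }s,t\text{ have the same color.}$$

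Let $r$ be the root of $T$. We construct sets $U(s,t)$ of size $v(s,t)$ satisfying the following.

(1) $U(s,t')\subseteq U(s,t)$ if $t\leq t'$.

(2) $U(s',t)\subseteq U(s,t)$ if $s\leq s'$.

(3) $U(s,r)\subseteq\{s'\mid s'\geq s\}\times\omega$.

We work from the leaves of $S$ towards its root. Assume that the children of $s$ have been treated, and let $W(s,t)$ be the union of the sets $U(s',t)$ over these children. By (1) and (3), this union is disjoint, has size $w(s,t)$, and is non-increasing in $t$.

We obtain $U(s,r)$ by adding to $W(s,r)$ the required number of elements of $\{s\}\times\omega$. Suppose that $U(s,t)\supseteq W(s,t)$ has been chosen, and that $t'$ is a child of $t$. Then $W(s,t')\subseteq U(s,t)$ and $w(s,t')\leq v(s,t')\leq v(s,t)$. So we can choose $U(s,t')$ of size $v(s,t')$ with
$$W(s,t')\subseteq U(s,t')\subseteq U(s,t).$$
This completes the construction.

We set $U:=U(s_0,r)$, where $s_0$ is the root of $S$. If $s,t$ have the same color, then we choose $I(s,t)\subseteq U(s,t)\setminus W(s,t)$ of size $\mu(s)$. Property (a) follows from (1) and (3). If $s<s'$ and $t\leq t'$, then
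$$I(s',t')\subseteq U(s',t')\subseteq U(s',t)\subseteq W(s,t),$$
which proves (b). $\square$

**Proof of Theorem 1.4.** By continuity and homogeneity, we may assume that the weights are integers. Indices are taken modulo three. Lemma 3.1, applied to $T_i$, $T_{i+1}$ and $\mu_i$, gives $U_i$ and $I_i$. With each triple $(t_0,t_1,t_2)\in T_0\times T_1\times T_2$ of nodes of the same color, we associate the set
$$I_0(t_0,t_1)\times I_1(t_1,t_2)\times I_2(t_2,t_0)\subseteq U_0\times U_1\times U_2.$$
The sizes of these sets add up to the left-hand side of the inequality. So it is enough to see that they are pairwise disjoint.

Suppose that the sets associated with distinct triples $(t_i)$ and $(t_i')$ meet. If $t_i<t_i'$, then Lemma 3.1 (b) gives $t_{i+1}\not\leq t'_{i+1}$. In particular $t_{i+1}\neq t'_{i+1}$, so these nodes are comparable by Lemma 3.1 (a), and $t'_{i+1}<t_{i+1}$. The same holds with the two triples exchanged. Now $t_i\neq t_i'$ for some $i$, and by Lemma 3.1 (a) we may assume that $t_i<t_i'$. We get successively
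$$t'_{i+1}<t_{i+1},\qquad t_{i+2}<t'_{i+2},\qquad t'_i<t_i,$$
a contradiction. $\square$

**Corollary 3.2** *Let $\theta>0$ satisfy $\theta^3<\kappa^{-2}-3/k$, and $T_0,\dots,T_{k-1}$ be trees colored with $\kappa$ colors. There is $j<k$ with the following property. For each large enough $n$, we can find, for $i<n$, an index $l_i\neq j$ and a matching $\varphi_i$ from $T_j$ to $T_{l_i}$, such that each node of $T_j$ is in the domain of $\varphi_i$ for more than $\theta n$ values of $i$.*

**Proof.** Suppose first that each $T_j$ carries a probability $\mu_j$ with $m(\mu_j,T_l)\leq\theta$ for all $l\neq j$. We set $\overline\mu[a]:=\frac1k\sum_j\mu_j[a]$. By convexity,
$$\kappa^{-2}\leq\sum_{a<\kappa}\overline\mu[a]^3=\frac1{k^3}\sum_{j_0,j_1,j_2<k}\ \sum_{a<\kappa}\mu_{j_0}[a]\,\mu_{j_1}[a]\,\mu_{j_2}[a].$$
The inner sum is always at most one. By Theorem 1.4, it is at most $\theta^3$ when $j_0,j_1,j_2$ are distinct. The other triples form a proportion at most $3/k$. Thus $\kappa^{-2}\leq\theta^3+3/k$, contrary to our assumption.

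So there is $j$ such that $\max_{l\neq j}m(\mu,T_l)>\theta$ for each probability $\mu$ on $T_j$. There are finitely many pairs $(l,\varphi)$ with $l\neq j$ and $\varphi$ a matching from $T_j$ to $T_l$. The minimax theorem provides a distribution on these pairs under which each node is in the domain of $\varphi$ with probability greater than $\theta$. It remains to approximate this distribution by one whose values are multiples of $1/n$. $\square$

## 4 A compact example

In our example, a point reveals its out-neighbors gradually, and may remain silent for as long as we wish. We associate colored trees with a constructible partition, in the spirit of Selivanov's description of the difference hierarchy of partitions [S]. We then use Corollary 3.2 to build a point with large defect. The idea of building a vertex out of strategies for its neighbors comes from Marks' method [M].

**Notation.** Fix $k\geq2$ and $n\geq1$. An **instruction** is a pair $e=(s,l)$ with $s\in n^{<\omega}\setminus\{\emptyset\}$ and $l<k$. Its length is that of $s$. For $i<n$, we set $ie:=(i^\frown s,l)$. Let $E_t$ be the finite set made of the instructions of length at most $t$ and a blank symbol $*$. The space
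$$\mathbb X_{k,n}:=k\times\prod_{t\geq1}E_t$$
is homeomorphic to the Cantor space. We write its points as $x=(\lambda(x),(x(t))_{t\geq1})$.

For $i<n$, the point $f_i(x)$ is defined when some $x(t)$ has the form $((i),l)$, and the first such entry satisfies $l\neq\lambda(x)$. We then set $\lambda(f_i(x)):=l$ and
$$f_i(x)(t):=\begin{cases}e&\text{if }x(t+1)=ie\text{ for an instruction }e,\\ *&\text{otherwise.}\end{cases}$$
This is a continuous system, and $\lambda$ is a continuous $k$-coloring of its graph.

Let $P$ be the countable set of points with finitely many non-blank entries, and $x_j:=(j,*^\infty)$ for $j<k$. If $x\in P$, $e$ is an instruction and $t$ is large enough, then $x[e,t]$ denotes the point obtained by writing $e$ at place $t$. Note that $x[e,t]$ tends to $x$ as $t\to\infty$. If $x\in P$ is in the domain of all the $f_i$, then, for $t$ large enough,
$$f_i(x[ie,t+1])=f_i(x)[e,t],\qquad f_{i'}(x[ie,t+1])=f_{i'}(x)\ \text{ if }i'\neq i.\tag{$\dagger$}$$

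For $D\subseteq P$, we define, by induction on $\xi<\omega_1$,
$$D_\xi:=D\cup\Big\{x\in P\ \Big|\ \exists e\ \ x[e,t]\in\bigcup_{\eta<\xi}D_\eta\text{ for infinitely many }t\Big\}.$$
We set $D^*:=\bigcup_\xi D_\xi$. The **rank** of $x\in D^*$ is the least $\xi$ with $x\in D_\xi$. As $P$ is countable, $x\in D^*$ as soon as there is $e$ with $x[e,t]\in D^*$ for infinitely many $t$. Note also that $\emptyset^*=\emptyset$.

Finally, we define an increasing sequence of finite sets by
$$\mathcal T_0:=\emptyset,\qquad\mathcal T_{r+1}:=\kappa\times\mathcal P(\mathcal T_r).$$
Each $S_0\in\mathcal T_L$ unfolds into a colored tree. Its nodes are the sequences $(S_0,\dots,S_r)$ in which each $S_{p+1}$ belongs to the second coordinate of $S_p$, ordered by extension. The color of such a node is the first coordinate of $S_r$.

**Proof of Theorem 1.2.** There are finitely many $k$-tuples of elements of $\mathcal T_L$, and they do not depend on $n$. We take $n$ large enough for Corollary 3.2 to apply to the unfoldings of each of these tuples. Let $c=g\circ h$ be an $L$-constructible $\kappa$-partition of $\mathbb X_{k,n}$.

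By downward induction on $h(x)$, we define the **type** $\mathrm{tp}(x):=(c(x),\mathcal S(x))$ of a point $x\in P$, where
$$S\in\mathcal S(x)\iff x\in\{y\in P\mid h(y)>h(x)\text{ and }\mathrm{tp}(y)=S\}^*.$$
Inductively, $\mathrm{tp}(x)\in\mathcal T_{L-h(x)}\subseteq\mathcal T_L$.

**Claim 1.** *Let $x\in P$, and $e$ be an instruction. For each large enough $t$, one of the following holds:*

*(i) $c(x[e,t])=c(x)$ and $\mathcal S(x[e,t])\subseteq\mathcal S(x)$,*

*(ii) $\mathrm{tp}(x[e,t])\in\mathcal S(x)$.*

Indeed, $h(x[e,t])\geq h(x)$ for $t$ large, by lower semicontinuity. The pair $(h,\mathrm{tp})$ takes finitely many values. So, for $t$ large, its value at $x[e,t]$ is also its value at $x[e,t']$ for infinitely many $t'$.

If $h(x[e,t])>h(x)$, then (ii) follows from the definition of $\mathcal S(x)$. Otherwise $h(x[e,t])=h(x)$, and thus $c(x[e,t])=c(x)$. Let $S\in\mathcal S(x[e,t])$, and
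$$D:=\{y\in P\mid h(y)>h(x)\text{ and }\mathrm{tp}(y)=S\}.$$
Infinitely many of the points $x[e,t']$ are in $D^*$. Hence $x\in D^*$ and $S\in\mathcal S(x)$, which proves (i). $\diamond$

Let $T_l$ be the unfolding of $\mathrm{tp}(x_l)$, for $l<k$. Corollary 3.2 gives $j$ and $(l_i,\varphi_i)_{i<n}$.

Starting from $x:=x_j$, we will modify $x$ by writing instructions one at a time, always late enough for Claim 1 to apply. Throughout, we maintain a node $u$ of $T_j$ whose last entry $(a,\mathcal S)$ satisfies
$$c(x)=a\quad\text{and}\quad\mathcal S(x)\subseteq\mathcal S.$$
Initially $u$ is the root. After writing an instruction, we keep $u$ if (i) holds. Otherwise (ii) holds, and we replace $u$ with its child whose last entry is the new type of $x$. In particular, $u$ never decreases.

We first write the instructions $((i),l_i)$, for $i<n$. After this, $f_i(x)=x_{l_i}$ for each $i$. From now on, we also keep nodes $v_i\in T_{l_i}$ whose last entry is $\mathrm{tp}(f_i(x))$. They start at the roots.

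**Claim 2.** *Let $i<n$ and $v\geq v_i$. By writing finitely many instructions, we can make $\mathrm{tp}(f_i(x))$ equal to the last entry of $v$, without changing $f_{i'}(x)$ for $i'\neq i$.*

Indeed, it is enough to treat the case where $v$ is a child of $v_i$, with last entry $S$. Then $f_i(x)\in D^*$ for some set $D$ of points of type $S$. As long as $f_i(x)\notin D$, there is an instruction $e$ such that, for infinitely many $t$, the point $f_i(x)[e,t]$ is in $D^*$ and has smaller rank. We choose such a $t$, large enough for $(\dagger)$ to hold and for Claim 1 to apply to $x[ie,t+1]$. We then replace $x$ with $x[ie,t+1]$. The rank of $f_i(x)$ decreases, so this process stops with $f_i(x)\in D$. $\diamond$

We now proceed in rounds. Let $u_0$ be the value of $u$ at the beginning of a round. For each $i$ with $u_0\in\mathrm{Domain}(\varphi_i)$, we use Claim 2 to move $v_i$ to $\varphi_i(u_0)$. This is possible because $v_i$ is either the root or of the form $\varphi_i(u')$ with $u'\leq u_0$, and $\varphi_i$ is a matching.

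If $u>u_0$ at the end of the round, then we start a new round. As $T_j$ is finite, some round ends with $u=u_0$. At that moment, $c(x)$ is the color of $u_0$. For each $i$ with $u_0\in\mathrm{Domain}(\varphi_i)$, the value $c(f_i(x))$ is the color of $\varphi_i(u_0)$, which is the same. There are more than $\theta n$ such indices, and each is an arrow at $x$ since $l_i\neq j$. Thus the defect of $c$ is greater than $\theta$. $\square$

**Question.** Does Theorem 1.2 hold for all Borel $\kappa$-partitions of $\mathbb X_{k,n}$, when $n$ is large? Is $u(n)=n^{3/2+o(1)}$? Our proof uses finiteness twice: for the trees in Theorem 1.4, and for the choice of $n$ in Corollary 3.2.

## 5 References

[A-B-G] M. Anholcer, B. Bosek and J. Grytczuk, Majority choosability of digraphs, *Electron. J. Combin.* 24 (2017)

[Be-H] P. Beame and D.-T. Huynh-Ngoc, On the value of multiple read/write streams for approximating frequency moments, *Proc. FOCS* (2008)

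[Bu-G-H] B. Bukh, V. Guruswami and J. Håstad, An improved bound on the fraction of correctable deletions, *IEEE Trans. Inform. Theory* 63 (2017), 93-103

[Bu-M] B. Bukh and J. Ma, Longest common subsequences in sets of words, *SIAM J. Discrete Math.* 28 (2014), 2042-2049

[Bu-Z] B. Bukh and L. Zhou, Twins in words and long common subsequences in permutations, *Israel J. Math.* 213 (2016), 183-209

[C] J. Chen, Borel $(2n+1)$-coloring for bounded degree function graphs, arXiv:2611.19846

[dR-L-Z] N. de Rancourt, D. Lecomte and M. Zelený, Continuous colorings on compact spaces, to appear in *Boll. Unione Mat. Ital.*

[F-K] M. Fuchs and F. Kuhn, Simpler and more general distributed coloring based on simple list defective coloring algorithms, arXiv:2405.04648

[G-K-P] A. Girão, T. Kittipassorn and K. Popielarz, Generalized majority colourings of digraphs, *Combin. Probab. Comput.* 26 (2017), 850-855

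[H-X] C. Houdré and C. Xu, A note on the expected length of the longest common subsequences of two i.i.d. random permutations, *Electron. J. Combin.* 25 (2018)

[K-M] A. S. Kechris and A. S. Marks, *Descriptive graph combinatorics*, preprint, 2020

[K-S-T] A. S. Kechris, S. Solecki and S. Todorčević, Borel chromatic numbers, *Adv. Math.* 141 (1999), 1-44

[M] A. S. Marks, A determinacy approach to Borel combinatorics, *J. Amer. Math. Soc.* 29 (2016), 579-600

[P] K. Palamourdas, *1, 2, 3, …, 2n+1, ∞!*, Ph.D. thesis, UCLA, 2012

[PG] J. de J. Pelayo Gómez, The measure half of the $2n+1$ problem, arXiv:2609.19038

[S] V. L. Selivanov, Hierarchies of $\mathbf\Delta^0_2$-measurable $k$-partitions, *Math. Log. Q.* 53 (2007), 446-461

[W] R. Wang, A subquadratic bound for Borel coloring of digraphs of bounded out-degree, arXiv:2612.06963
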